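\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title{Fundamental Fourier coefficients of Siegel modular forms\\
of odd degree modulo arbitrary primes}
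\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\ell$ be any prime. We show that a Siegel modular form of odd degree has a Fourier coefficient of squarefree discriminant that is nonzero modulo $\ell$, unless this is ruled out at the primes dividing $\ell$ or the level. There is no obstruction at $\ell$ if $\ell$ is prime to the level and exceeds twice the weight. For such $\ell$, cusp forms of level one and odd degree are determined modulo $\ell$ by their coefficients of prime discriminant. Earlier results of B\"ocherer and Das require $\ell$ to be sufficiently large in terms of the form. Our proof rests on a descent, valid in every degree, that lowers the corank of a Fourier index modulo primes.

\medskip\noindent
\textbf{Keywords:} Siegel modular forms, fundamental Fourier coefficients, congruences.\\
\textbf{MSC Primary:} 11F46. \textbf{MSC Secondary:} 11F30, 11F33, 11F50.
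\end{abstract}

The Fourier coefficients of a Siegel modular form are indexed by quadratic forms, and many applications need a nonzero coefficient whose index is as simple as possible. Zagier~\cite{Za} in degree two and Yamana~\cite{Ya} in general found nonzero coefficients with primitive index. Saha~\cite{Sa} found nonzero \emph{fundamental} coefficients, those of squarefree discriminant, for cusp forms of degree two. B\"ocherer and Das~\cite{BD1} extended this to all degrees and obtained prime discriminants in odd degree; see \cite{AD,PD} for later extensions. In degree three, such a coefficient is the input to Pollack's integral representation of the spinor $L$-function~\cite{Po}.

The same question can be asked modulo a prime $\ell$. It was taken up by B\"ocherer and Das in~\cite{BD2}. They obtain infinitely many primitive coefficients, and in odd degree infinitely many fundamental ones, that are nonzero modulo $\ell$, provided that $\ell$ is sufficiently large. Their argument for fundamental coefficients starts from the theorem in characteristic zero and discards the congruence primes of an auxiliary space of elliptic modular forms. They point out that a proof which does not use the theorem in characteristic zero would be desirable, but that it appears difficult and might still need $\ell$ to be large. We give such a proof, and it applies to every prime.

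Fix a prime $\ell$ and a valuation ring $\cO\subset\overline{\QQ}$ whose maximal ideal $\fl$ contains $\ell$. A modular form is \emph{$\fl$-integral} if its Fourier coefficients lie in $\cO$ and generate a number field. Let $n\ge2$ and $k\ge1$ be integers, and let $\Lambda_n$ be the lattice of half-integral symmetric matrices of size $n$. The discriminant $D(T)$ of $T\in\Lambda_n$ is $\det(2T)$ for even $n$ and $\frac12\det(2T)$ for odd $n$. Write $e(x)=\exp(2\pi ix)$. For an $\fl$-integral Siegel modular form $F(Z)=\sum_{T}a(T)e(\tr TZ)$, put
\[
 \supp(F)=\{T\in\Lambda_n : T\text{ is positive definite and }a(T)\notin\fl\}.
\]

\begin{maintheorem}\label{thm:A}
Let $n$ be odd and $\ell>2k$. Let $F$ be an $\fl$-integral Siegel cusp form of degree $n$, weight $k$ and level one, with $F\not\equiv0\pmod\fl$. Then for every prime $p$ in a set of positive density there is a matrix $T$ with $D(T)=p$ and $a(T)\not\equiv0\pmod\fl$.
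\end{maintheorem}

Some condition at $\ell$ is needed, because every matrix in $\supp(F^\ell)$ is divisible by $\ell$. The forms $F(NZ)$ show that the level is an obstruction as well. For a form of weight $k$ and level $N$, we therefore call a prime $p$ \emph{bad} if $p\mid N$ or if $p=\ell\le2k$, and \emph{good} otherwise. The \emph{bad part} of a positive integer is its largest divisor composed of bad primes. The next theorem says that the bad primes are the only obstruction.

\begin{maintheorem}\label{thm:B}
Let $F\in M_k(\Gamma_0^{(n)}(N),\chi)$ be $\fl$-integral, let $T_0\in\supp(F)$, and let $d$ be the bad part of $D(T_0)$.
\begin{enumerate}
\item[(i)] Suppose that $n$ and $\ell$ are odd. Then for every prime $p$ in a set of positive density there is $T\in\supp(F)$ with $D(T)=dp$.
\item[(ii)] Suppose that $\ell=2$, and let $n$ be arbitrary. Then the conclusion of (i) holds, or there is $T\in\supp(F)$ with $D(T)=d$.
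\end{enumerate}
In both cases, $\supp(F)$ contains a matrix of squarefree discriminant if and only if it contains one whose discriminant has squarefree bad part.
\end{maintheorem}

\begin{remark}
(1) The form in Theorem~\ref{thm:B} need not be cuspidal or a Hecke eigenform.

(2) Cusp forms with algebraic coefficients have bounded denominators. After rescaling, Theorem~\ref{thm:A} therefore says that the least $\fl$-adic valuation of a coefficient is attained at a prime discriminant. For odd $n$, level one and $\ell>2k$, congruences between cusp forms of weight $k$ modulo any power of $\ell$ can thus be tested on prime discriminants.

(3) We do not settle the existence of fundamental coefficients when $n$ is even and $\ell$ is odd. The conclusion of~(i) is false in that case, as theta series of lattices of rank $n$ show. For Saito--Kurokawa lifts, the remaining question is whether a form of half-integral weight is determined modulo $\fl$ by its coefficients of squarefree index.
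\end{remark}

We deduce Theorem~\ref{thm:B} from a result that holds for all $n$ and $\ell$. For a prime $p$, let $c_p(T)$ be the dimension of the radical
\[
 \rad_p(T)=\{v\in\FF_p^n : T[v]=0,\ 2Tv=0\},
 \qquad\text{where } T[v]={}^tvTv.
\]

\begin{maintheorem}\label{thm:C}
Let $F\in M_k(\Gamma_0^{(n)}(N),\chi)$ be $\fl$-integral and let $T_0\in\supp(F)$. Let $M$ be a positive integer composed of bad primes, and let $P$ be a finite set of good primes. Then there is $T\in\supp(F)$ such that
\begin{enumerate}
\item[(i)] $T\equiv T_0\pmod{M\Lambda_n}$;
\item[(ii)] $p\nmid D(T)$ for every $p\in P$;
\item[(iii)] $c_p(T)\le1$ for every good prime $p$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
By (iii), no good prime divides the content of $T$. Hence $\supp(F)$ contains a primitive matrix as soon as it contains one whose content has no bad prime factor. This is the theorem of Zagier and Yamana modulo an arbitrary prime.

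The bound $2k$ in the definition of bad primes cannot be replaced by $2k-2$ in Theorem~\ref{thm:C}. The theta series of degree two of the Leech lattice has weight $12$, and it is congruent modulo $23$ to the theta series of a binary form of discriminant $-23$; see~\cite{NT}. The weights of forms whose discriminants are all divisible by $\ell$ are studied in~\cite{BKT}.
\end{remark}

Section~\ref{sec:theta} collects facts on quadratic forms and theta decompositions. As in~\cite{BD1,BD2}, theta components are our link to elliptic modular forms. Sections~\ref{sec:old} and~\ref{sec:primes} each prove one lemma on elliptic modular forms modulo $\fl$. The descent that gives Theorem~\ref{thm:C} is carried out in Section~\ref{sec:C}, and Theorems~\ref{thm:A} and~\ref{thm:B} follow in Section~\ref{sec:AB}.

\section{Quadratic forms and theta decompositions}\label{sec:theta}

We write $T\equiv T'\pmod M$ if $T-T'\in M\Lambda_n$. The discriminant is an integer polynomial in the coefficients of the quadratic form $T[x]$, so this congruence implies $D(T)\equiv D(T')\pmod M$. We recall that $c_p(T)=0$ if and only if $p\nmid D(T)$. With our normalization of $D$, this also holds for $p=2$.

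The \emph{lower block} of $T$ is the matrix $S\in\Lambda_{n-1}$ obtained by deleting the first row and column.

\begin{lemma}\label{la:block}
Let $T\in\Lambda_n$ be positive definite, with lower block $S$.
\begin{enumerate}
\item[(i)] We have $c_p(T)\le c_p(S)+1$. If equality holds, then $\rad_p(T)$ contains a vector with first coordinate $1$.
\item[(ii)] If $c_p(T)=0$, then $c_p(S)\le1$.
\item[(iii)] For every $M\ge1$ there is $U\in\SL_n(\ZZ)$ with $U\equiv1\pmod M$ such that the lower block $S'$ of $T[U]$ satisfies $c_p(S')=c_p(T)-1$ for all primes $p\mid D(T)$ with $p\nmid M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors of $\rad_p(T)$ with first coordinate $0$ lie in $\rad_p(S)$, which gives~(i). Conversely, a vector of $\rad_p(S)$ that is orthogonal to the first basis vector lies in $\rad_p(T)$, which gives~(ii).

For (iii), use that $\SL_n(\ZZ)\to\SL_n(\ZZ/m\ZZ)$ is surjective for all $m$. Choose $U\equiv1\pmod M$ whose first column reduces to a nonzero vector of $\rad_p(T)$ for each of the finitely many primes in question. Modulo such a prime, $T[U]$ is the orthogonal sum of $S'$ and the zero form in one variable.
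\end{proof}

Let $\cM_k(R)$ be the set of $\fl$-integral Siegel modular forms of weight $k$ for the principal congruence subgroup $\Gamma^{(n)}(R)$ whose Fourier indices lie in $\Lambda_n$. The following standard device is also used in~\cite{AD}.

\begin{lemma}\label{la:twist}
Let $F\in\cM_k(R)$, $T_0\in\Lambda_n$ and $M\ge1$. Then
$\sum_{T\equiv T_0\ (\mathrm{mod}\ M)}a(T)e(\tr TZ)$
belongs to $\cM_k(RM^2)$.
\end{lemma}

\begin{proof}
The series is a linear combination of the translates $F(Z+X/M)$, where $X$ is integral and symmetric. Conjugation by such a translation maps $\Gamma^{(n)}(RM^2)$ into $\Gamma^{(n)}(R)$.
\end{proof}

Now fix $F\in\cM_k(R)$ and a positive definite $S\in\Lambda_{n-1}$. Equip $L=\ZZ^{n-1}$ with the forms $Q(x)=S[x]$ and $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and denote the dual lattice by $L^\#$. The elements of $\Lambda_n$ with lower block $S$ are the quadratic forms
\[
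 T(m,\xi):\ (x_0,x)\longmapsto mx_0^2+x_0B(\xi,x)+Q(x),
 \qquad m\in\ZZ,\ \xi\in L^\#,
\]
and they satisfy
\begin{equation}\label{eq:det}
 \det\big(2T(m,\xi)\big)=2\det(2S)\,\big(m-Q(\xi)\big).
\end{equation}
Put $c(m,\xi)=a(T(m,\xi))$ and $q=e(\tau)$. The Fourier--Jacobi coefficient
\[
 \phi(\tau,z)=\sum_{m,\xi}c(m,\xi)\,q^m e(B(\xi,z))
\]
is a Jacobi form of weight $k$ for $\Gamma(R)\subset\SL_2(\ZZ)$, and
\begin{equation}\label{eq:ell}
 c\big(m+B(\xi,x)+Q(x),\,\xi+x\big)=c(m,\xi)\qquad(x\in RL).
\end{equation}

We need theta decompositions along sublattices of any rank. Let $J\subset RL$ be a sublattice of rank $r\ge0$. Write $\xi_1$ for the orthogonal projection of $\xi$ to $J\otimes\QQ$, and $J^\#$ for the dual of $J$ in that space. By~\eqref{eq:ell}, for $z\in J\otimes\mathbb C$ we have $\phi(\tau,z)=\sum_{\mu\in J^\#/J}h_\mu(\tau)\theta_\mu(\tau,z)$, where
\begin{equation}\label{eq:h}
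 \theta_\mu(\tau,z)=\sum_{\lambda\in\mu+J}q^{Q(\lambda)}e(B(\lambda,z)),
 \qquad
 h_\mu(\tau)=\sum_{\substack{m,\ \xi\\ \xi_1=\mu}}c(m,\xi)\,q^{m-Q(\mu)}.
\end{equation}
In the second sum $\mu$ is any fixed representative of its class. Since $c(m,\xi)=0$ unless $Q(\xi)\le m$, every coefficient of $h_\mu$ is a finite sum of coefficients of $F$.

We use the classical transformation laws of theta functions; see \cite[\S2]{Sh}, \cite{St} and~\cite{Zi}. Let $u_J$ be the level of $J$. For even $r$ it divides $\det J$. For odd $r$ it divides $2\det J$ and is a multiple of $4$. The functions $\theta_\mu$ are linearly independent in $z$ and transform under the Weil representation of $J^\#/J$. Hence $(h_\mu)$ transforms under $\Gamma(R)$ in weight $k-r/2$ with the dual representation. The $h_\mu$ are holomorphic at the cusps, because their coefficients grow polynomially.

A matrix $\sm\alpha\beta\gamma\delta\in\SL_2(\ZZ)$ with $\beta\equiv\gamma\equiv0\pmod{u_J}$ carries $\theta_\mu$ to
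\begin{equation}\label{eq:monomial}
 \Big(\frac{(-1)^{r/2}\det J}{\delta}\Big)\theta_{\alpha\mu}
 \quad(r\text{ even}),
 \qquad
 \Big(\frac{2\det J}{\delta}\Big)\nu^r\,\theta_{\alpha\mu}
 \quad(r\text{ odd}).
\end{equation}
Here the first symbol is a character modulo $u_J$, and $\nu$ is the multiplier of $\vartheta=\sum_{j\in\ZZ}q^{j^2}$. In particular, for either parity of $r$,
\begin{equation}\label{eq:square}
 h_\mu^2\in M_{2k-r}\big(\Gamma(\operatorname{lcm}(R,u_J))\big).
\end{equation}

If $F\in M_k(\Gamma^{(n)}_0(N),\chi)$, then \eqref{eq:ell} holds for all $x\in L$, and $\phi$ transforms under $\Gamma_0(N)$ with character $\chi$. In that case we may take $J=L$.

\section{Oldforms modulo $\ell$}\label{sec:old}

We rely on two known results. The first is a form of the $q$-expansion principle.

\begin{theorem}[{Deligne--Rapoport \cite[VII, Corollaire 3.12]{DR}}]\label{thm:DR}
Let $g\in M_w(\Gamma(R))$ be $\fl$-integral, with $w\in\ZZ$. Let $\gamma\in\SL_2(\ZZ)$ have lower left entry divisible by the largest power of $\ell$ that divides $R$. Then $g|_w\gamma$ is $\fl$-integral, and it vanishes modulo $\fl$ if and only if $g$ does.
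\end{theorem}

For the second, recall that the filtration of a nonzero modular form modulo $\fl$ is the least weight of a form in characteristic $\ell$ with the same level and $q$-expansion.

\begin{theorem}[Katz \cite{Ka}]\label{thm:Katz}
If a nonzero modular form modulo $\fl$ of level prime to $\ell$ is annihilated by $q\frac{d}{dq}$, then its filtration is divisible by $\ell$.
\end{theorem}

Statements like the next one go back to Mazur \cite[Lemma II.5.9]{Ma}; see also~\cite{OR}. We give a proof, since we must allow $\ell$ to divide the level.

\begin{lemma}\label{la:old}
Let $g=\sum_j b(j)q^{j/R}\in M_w(\Gamma(R))$ be $\fl$-integral, with $w\in\ZZ$, and let $p\nmid R$ be prime. Assume that $p\ne\ell$ or that $w<\ell$. If $b(j)\in\fl$ whenever $p\nmid j$, then $g$ is constant modulo $\fl$.
\end{lemma}

\begin{proof}
If $p=\ell$ and $g\not\equiv0$, then Theorem~\ref{thm:Katz} and $w<\ell$ show that the filtration of $g$ is $0$. So assume that $p\neq\ell$.

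Let $\Gamma$ be the kernel of $\SL_2(\ZZ[1/p])\to\SL_2(\ZZ/R\ZZ)$. Every $\gamma\in\Gamma$ factors as $\gamma_1\beta$, with $\gamma_1\in\SL_2(\ZZ)$ and $\beta\in\SL_2(\ZZ[1/p])$ upper triangular. Then $\gamma_1=\gamma\beta^{-1}$ lies in $\Gamma_0(R)$. The matrix $\beta$ rescales the exponents of a $q$-expansion and multiplies its coefficients by units of $\cO$. By Theorem~\ref{thm:DR}, the group $\Gamma$ therefore acts on the reductions of the $\fl$-integral forms in $\bigcup_aM_w(\Gamma(Rp^a))$.

Let $H\subset\Gamma$ be the stabilizer of the reduction of $g$. It contains $\Gamma(R)$ and, by hypothesis, $\sm1{R/p}01$. The closure of $H$ in $\SL_2(\QQ_p)$ thus contains $\SL_2(\ZZ_p)$ and $\sm1{1/p}01$. It then contains
\[
 \sm1{1/p}01\sm10{-p}1\sm1{1/p}01=\sm0{1/p}{-p}0,
\]
hence $\operatorname{diag}(p,p^{-1})$, and hence all upper and lower unipotent matrices. So $H$ is dense in $\SL_2(\QQ_p)$. Since $\SL_2(\ZZ_p)$ is open and $\Gamma\cap\SL_2(\ZZ_p)=\Gamma(R)\subset H$, it follows that $H=\Gamma$.

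In particular $\sm1{R/p^a}01\in H$, so that $b(j)(e(j/p^a)-1)\in\fl$ for all $a$. For $j\ne0$ and large $a$, the second factor is a unit of $\cO$.
\end{proof}

\section{Coefficients of prime index \`a la Bella\"iche}\label{sec:primes}

Bella\"iche~\cite{Be} used pseudo-representations to show that modular forms modulo $\ell$ have nonzero coefficients at a positive density of primes. We need a variant of his result for $\Gamma_1(K)$. Write $b(g;j)$ for the $j$-th Fourier coefficient of $g$.

\begin{lemma}\label{la:primes}
Let $w\ge1$ be an integer and let $\ell\mid K$. Let $\mathcal G\subset M_w(\Gamma_1(K))$ be a set of $\fl$-integral forms that the diamond operators permute up to roots of unity. Let $d$ be a positive integer all of whose prime factors divide $K$. Assume that $b(g;ds)\notin\fl$ for some $g\in\mathcal G$ and some positive integer $s$ prime to $K$. Then there is $g'\in\mathcal G$ with one of the following properties:
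\begin{enumerate}
\item[(i)] $b(g';dp)\notin\fl$ for all primes $p$ in a set of positive density;
\item[(ii)] $\ell=2$ and $b(g';d)\notin\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the lattice of forms in $M_w(\Gamma_1(K))$ with coefficients in $\ZZ_{(\ell)}$. The $\fl$-integral forms are the elements of $E\otimes\cO$. The Hecke operators $\mathsf T_j$ with $\gcd(j,K)=1$ and the diamond operators $\langle\alpha\rangle$ preserve $E$. They generate a finite commutative algebra $\TT$ of endomorphisms of $E/\ell E$.

The traces and determinants of the Galois representations attached to eigenforms~\cite{De,DS} glue to a pseudo-representation with values in $\TT$; compare \cite[\S3.10]{BS}. This means that there are a finite Galois extension of $\QQ$, unramified outside $K$, with group $G$, and class functions $t,\delta:G\to\TT$, such that
\begin{gather*}
 t(\mathrm{Frob}_p)=\mathsf T_p,\qquad
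 \delta(\mathrm{Frob}_p)=p^{w-1}\langle p\rangle\qquad(p\nmid K),\\
 t(1)=2,\qquad
 t(\sigma)t(\sigma')=t(\sigma\sigma')+\delta(\sigma')\,t(\sigma\sigma'^{-1}).
\end{gather*}
Let $\Delta\subset\TT$ be the span of the diamond operators, and let $I$ be the span of all $\langle\alpha\rangle t(\sigma)$. The last identity shows that $I\cdot I\subset I$, so $\TT=\Delta+I$. If $\ell$ is odd, then $\Delta=\Delta\,t(1)\subset I$, and so $\TT=I$.

Since $\gcd(d,s)=1$, we have $b(\mathsf T_sg;d)=b(g;ds)\notin\fl$. Expand $\mathsf T_s$ in the spanning elements above. We find $g'\in\mathcal G$ such that either $b(t(\sigma)g';d)$ is nonzero modulo $\fl$ for some $\sigma$, or (ii) holds. In the first case, $b(g';dp)=b(\mathsf T_pg';d)\notin\fl$ for every $p\nmid K$ whose Frobenius is conjugate to $\sigma$. Chebotarev's theorem gives~(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

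By Lemma~\ref{la:block}, adding a row and a column to $S$ raises its corank modulo $p$ by at most one. The next proposition shows that such an increase can be avoided within the support of $F$, however degenerate $S$ is.

\begin{proposition}\label{prop:step}
Let $F\in M_k(\Gamma_0^{(n)}(N),\chi)$ be $\fl$-integral, and let $T\in\supp(F)$ have lower block $S$. Let $p$ be a good prime, and let $M\ge1$ be prime to $p$. Then there is $T'\in\supp(F)$ with lower block $S$ such that
\[
 T'\equiv T\pmod M\qquad\text{and}\qquad c_p(T')\le c_p(S).
\]
\end{proposition}

\begin{proof}
Only finitely many positive semidefinite matrices in $\Lambda_n$ have the same diagonal as $T$. Choose a prime $p'\nmid pD(T)$ so large that none of them, apart from $T$, is congruent to $T$ modulo $p'$. Replace $F$ by the part of its Fourier series whose indices are congruent to $T$ modulo $Mp'$. By Lemma~\ref{la:twist}, we now have $F\in\cM_k(R)$ with $R=N(Mp')^2$, which is prime to $p$. The discriminant of every index is prime to $p'$, so every index is positive definite.

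We use the notation of Section~\ref{sec:theta} and write $T=T(m_0,\xi_0)$. Let $J\subset RL$ be any sublattice, and let $\mu_0$ be the projection of $\xi_0$ to $J\otimes\QQ$. By the choice of $p'$, the coefficient of $q^{m_0-Q(\mu_0)}$ in $h_{\mu_0}$ is exactly $a(T)$. Moreover, $m_0-Q(\mu_0)\ge m_0-Q(\xi_0)>0$. Hence
\begin{equation}\label{eq:nonconstant}
 h_{\mu_0}\text{ is not constant modulo }\fl.
\end{equation}

Suppose that the proposition fails, and let $c(m,\xi)\notin\fl$. By Lemma~\ref{la:block}(i), there is $x\in L$ such that $(1,-x)$ lies in $\rad_p(T(m,\xi))$. Then $B(\xi-x,L)\subset p\ZZ$ and $m-B(\xi,x)+Q(x)\equiv0\pmod p$. As $B(x,x)=2Q(x)$, we obtain
\begin{equation}\label{eq:bad}
 \xi-x\in pL^\#,\qquad m\equiv Q(x)\pmod p.
\end{equation}
Let $W\subset L/pL$ be the kernel of the bilinear form $B$ modulo $p$. We distinguish two cases. In each we choose $J$ so that \eqref{eq:bad} contradicts~\eqref{eq:nonconstant}.

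\medskip\noindent
\emph{Case 1: $Q$ vanishes on $W$.} This always holds for odd $p$. Lift a basis of a complement of $W$ to $L$, let $L_1$ be the span of the lifts, and take $J=RL_1$. Then $\det J$ is prime to $p$. If $p=2$, the rank $r$ of $J$ is even, because $B$ is alternating and nondegenerate on $L_1/2L_1$. So $u_J$ is prime to $p$ for every $p$.

Let $m$, $\xi$ and $x$ be as in~\eqref{eq:bad}. Decompose $x=x_1+x_2$, with $x_1\in L_1\otimes\QQ$ and $x_2$ orthogonal to $L_1$. We have $x_1\in L_1^\#\subset L_1\otimes\ZZ_{(p)}$. Thus $x_2\in L\otimes\ZZ_{(p)}$, and its reduction lies in $W$. This gives $Q(x_2)\in p\ZZ_{(p)}$. Projecting~\eqref{eq:bad} gives $\xi_1-x_1\in pL_1^\#$. Therefore
\[
 Q(\xi_1)\equiv Q(x_1)\equiv Q(x)\equiv m\pmod{p\ZZ_{(p)}}.
\]
By~\eqref{eq:h}, all exponents in the reduction of $h_{\mu_0}$ lie in $p\ZZ_{(p)}$. The same then holds for $h_{\mu_0}^2$. By~\eqref{eq:square}, this form has level prime to $p$ and weight $2k-r\le2k$. Since $p$ is good, Lemma~\ref{la:old} applies and shows that $h_{\mu_0}^2$ is constant modulo $\fl$. This contradicts~\eqref{eq:nonconstant}.

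\medskip\noindent
\emph{Case 2: $Q$ does not vanish on $W$.} Then $p=2$, so $R$ is odd. The prime $\ell$ is odd too, since $\ell=2$ would be bad. In this case we pass to another cusp in order to transfer a congruence from one class of coefficients to another, a technique used in~\cite{Ra} and~\cite{BRR}.

Choose $v\in L$ whose reduction lies in $W$ and for which $Q(v)$ is odd. Take $J=\ZZ Rv$ and put $u=Q(Rv)$. Then $u$ is an odd multiple of $R$, and $u_J=4u$. Identify $J^\#/J$ with $\ZZ/2u\ZZ$ by $\mu\mapsto j=B(\mu,Rv)$, so that $Q(\mu)=j^2/4u$. By~\eqref{eq:bad}, we have $B(\xi,v)\equiv B(x,v)\equiv0\pmod2$ whenever $c(m,\xi)\notin\fl$. Hence
\begin{equation}\label{eq:odd}
 h_j\equiv0\pmod\fl\qquad\text{for odd }j.
\end{equation}

Consider
\[
 \gamma=\sm10u1=\sm0{-1}10\sm1{-u}01\sm0{-1}10^{-1}\in\Gamma(R).
\]
In the dual Weil representation, the middle factor is diagonal with entries $e(j^2/4)$, and the outer factors act by the finite Fourier transform and its inverse. For an integer $\alpha$ we have $e(\alpha^2/4)=\frac{1+i}2+\frac{1-i}2(-1)^\alpha$. Up to the sign that comes from the choice of a square root, this yields
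\begin{equation}\label{eq:couple}
 h_j\big|_{k-\frac12}\gamma
 =\frac1{2u}\sum_{j',\,\alpha\bmod 2u}
 e\Big(\frac{\alpha^2}4+\frac{\alpha(j-j')}{2u}\Big)h_{j'}
 =\frac{1+i}2\,h_j+\frac{1-i}2\,h_{j+u}.
\end{equation}
Let $j$ be odd. The form $h_j^2$ has level $4u$ by~\eqref{eq:square}, and the $\ell$-part of $4u$ divides $u$. By Theorem~\ref{thm:DR} and~\eqref{eq:odd}, the square of the left side of~\eqref{eq:couple} vanishes modulo $\fl$. Since $(1\pm i)/2$ are units of $\cO$, it follows that $h_{j+u}\equiv0\pmod\fl$. As $j+u$ runs through the even classes, all components vanish modulo $\fl$. This again contradicts~\eqref{eq:nonconstant}.
\end{proof}

We now alternate between changing the lower block and changing the first row.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The set $\supp(F)$ is stable under $T\mapsto T[U]$ for $U\in\SL_n(\ZZ)$. We start with $T=T_0$ and modify $T$ inside $\supp(F)$, always keeping its class modulo $M$.

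We first treat the primes $p\in P$, one at a time. If $c_p(T)>0$, then Lemma~\ref{la:block}(iii) lets us assume that the lower block has corank $c_p(T)-1$. Proposition~\ref{prop:step} then lowers $c_p(T)$. We repeat this until $c_p(T)=0$, and then replace $M$ by $Mp$. When all of $P$ has been treated, properties (i) and (ii) hold for every matrix that is congruent to $T$ modulo the enlarged $M$.

Next, let $c$ be the maximum of $c_p(T)$ over the good primes $p\nmid M$, and suppose that $c\ge2$. By parts (ii) and (iii) of Lemma~\ref{la:block}, we may assume that the lower block $S$ satisfies $c_p(S)\le c-1$ for all these primes. Let $p_1,\dots,p_t$ be the good primes that divide $D(S)$ but not $M$. For $i=1,\dots,t$ in turn, apply Proposition~\ref{prop:step} to the prime $p_i$ and the modulus $Mp_1\cdots p_{i-1}$. None of these steps changes $S$, and each preserves the coranks at the primes treated before it.

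We arrive at $T'\in\supp(F)$ with $T'\equiv T\pmod M$ and $c_{p_i}(T')\le c-1$ for all $i$. At every other good prime $p\nmid M$ we have $c_p(S)=0$, so $c_p(T')\le1\le c-1$ by Lemma~\ref{la:block}(i). Thus $c$ has decreased, and after finitely many rounds property (iii) holds.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M$ be $d$ times the product of the bad primes. Let $P=\{\ell\}$ if $\ell$ is good, and $P=\emptyset$ otherwise. Theorem~\ref{thm:C} gives $T\in\supp(F)$ with $c_p(T)\le1$ at all good primes and with $D(T)\equiv D(T_0)\pmod M$. Thus $D(T)=ds$, where $s$ is composed of good primes and is prime to $\ell N$. By Lemma~\ref{la:block}(iii), we may assume that the lower block $S$ has $c_p(S)=0$ for all $p\mid s$. This means that $s$ is prime to $D(S)$.

Put $u=D(S)$ if $n$ is odd and $u=4D(S)$ if $n$ is even, and let $K=\ell Nu^2$. Even $n$ is only allowed when $\ell=2$, so in both cases $\gcd(s,K)=1$. Every prime factor of $d$ divides $K$.

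Consider the theta decomposition for $J=L$. Its level divides $u$. By~\eqref{eq:det} and~\eqref{eq:h},
\begin{equation}\label{eq:g}
 h_\mu(u\tau)=\sum_{m}a\big(T(m,\mu)\big)\,q^{D(T(m,\mu))}
 \qquad(\mu\in L^\#).
\end{equation}
Each coefficient of this series is zero or a single coefficient of $F$. Define
\[
 g_\mu(\tau)=
 \begin{cases}
  h_\mu(u\tau),& n\text{ odd},\\
  h_\mu(u\tau)\,\vartheta(\tau),& n\text{ even}.
 \end{cases}
\]
These forms are $\fl$-integral and have integral weight $w$. Since $\vartheta\equiv1\pmod2$, the reduction of $g_\mu$ agrees with that of~\eqref{eq:g} in both cases.

Let $\sm\alpha\beta\gamma\delta\in\Gamma_0(K)$. Its action on $h_\mu(u\tau)$ is given by the action of $\sm\alpha{u\beta}{\gamma/u}\delta$ on $h_\mu$. The latter matrix lies in $\Gamma_0(N)$, and its off-diagonal entries are divisible by $u$. So \eqref{eq:monomial} applies to it. For even $n$, its multiplier $\nu$ differs from that of the original matrix by $(\frac u\delta)$, and the factor $\vartheta$ makes the total exponent of $\nu$ even. All characters that remain are trivial when $\delta\equiv1\pmod K$. Hence $g_\mu\in M_w(\Gamma_1(K))$, and the diamond operators permute the $g_\mu$ up to roots of unity.

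Write $T=T(m,\mu)$. Then $b(g_\mu;ds)\equiv a(T)\not\equiv0\pmod\fl$. In particular $g_\mu$ is not constant, so $w\ge1$. We can therefore apply Lemma~\ref{la:primes} to the set of all $g_\mu$. By~\eqref{eq:g}, its first alternative gives matrices in $\supp(F)$ of discriminant $dp$ for a set of primes $p$ of positive density. Its second alternative occurs only for $\ell=2$, and gives a matrix of discriminant $d$. This proves (i) and~(ii).

Finally, if $d$ is squarefree, then so is $dp$ for all but finitely many $p$. This proves one direction of the last assertion, and the other is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $F$ is a cusp form that is nonzero modulo $\fl$, the set $\supp(F)$ is not empty. Since $N=1$ and $\ell>2k$, the prime $\ell$ is odd and there are no bad primes. Apply Theorem~\ref{thm:B}(i) with $d=1$.
\end{proof}

\end{document}
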